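# A short proof of the stationary distribution and cover time bounds for sparse random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorems of Caputo and Quattropani on the extreme stationary values and the cover time of the directed configuration model with bounded degrees. The proof uses no previous result on the model. It also improves the exponents, and it determines them whenever every degree type that occurs has positive density.

## 1. Introduction

Fix $\Delta$. For $x\in[n]$, let $2\le d_x^-,d_x^+\le\Delta$ be integers with $\sum_x d_x^-=\sum_x d_x^+=m$. Give each vertex $x$ a set of $d_x^-$ *heads* and $d_x^+$ *tails*, and match tails to heads uniformly at random. The resulting directed multigraph $G$ is the *directed configuration model*.

Let $P$ be the transition matrix of simple random walk on $G$, let $\pi$ be its stationary distribution, and let $\tau_y$ be the hitting time of $y$. The cover time is
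$$T_{\rm cov}=\max_x \mathbf E_x\big[\max_y\tau_y\big].$$
The *type* of $x$ is $(d_x^-,d_x^+)$. A type is *linear* if $\Omega(n)$ vertices have it. Throughout we write
$$L=\log n,\qquad \theta(k,\ell)=\frac{\log \ell}{\log k},\qquad \theta_x=\theta(d_x^-,d_x^+),$$
and "w.h.p." means with probability tending to $1$.

### Previous results

Let $\delta_\pm$ and $\Delta_\pm$ be the minimum and maximum of $d_x^\pm$. Put $\gamma_0=\theta(\delta_-,\Delta_+)$ and $\kappa_0=\theta(\Delta_-,\delta_+)$. Let $\gamma_1$ and $\kappa_1$ be the maximum and minimum of $\theta$ over the linear types.

**Theorem A** (Caputo and Quattropani [CQ, Theorems 1.3, 1.5, 1.7]). *There are constants $c,C,\beta>0$ such that w.h.p.*
$$cL^{1-\gamma_0}\le n\pi_{\min}\le CL^{1-\gamma_1},\qquad cL^{1-\kappa_1}\le n\pi_{\max}\le CL^{1-\kappa_0},$$
$$cnL^{\gamma_1}\le T_{\rm cov}\le CnL^{\gamma_0}.$$
*Moreover, at least $n^\beta$ vertices satisfy $n\pi(y)\le CL^{1-\gamma_1}$, and at least $n^\beta$ satisfy $n\pi(y)\ge cL^{1-\kappa_1}$.*

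The arXiv statement omits the constant in the upper bound on $\pi_{\max}$. This is a misprint: the constant is present in the proof [CQ, §3.5] and in the restatement in [CP].

Caputo and Quattropani remark that types occurring $O(n^{1-a})$ times, for some $a>0$, may be ignored when computing $\gamma_0$ and $\kappa_0$. They also find the leading constant of $T_{\rm cov}$ in the Eulerian case [CQ, Theorem 1.9].

Their proof uses:

- the cutoff theorem and the "nice paths" of Bordenave, Caputo and Salez [BCS];
- a concentration inequality for random permutations;
- moment estimates for up to $\log n$ annealed walks;
- the first visit time lemma and vertex contraction method of Cooper and Frieze [CF].

Later papers treat in-degrees below $2$ [CP] and heavy-tailed in-degrees [CCPQ]. I know of no other proof of Theorem A.

### What is new

The main contribution is a much simpler proof. It gives the following stronger statement.

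**Theorem 1.** *Fix $a>0$. Let $R\subset[n]$ be a deterministic set, possibly empty, with $|R|\le n^{1-a}$. Put*
$$\gamma=\max_{x\notin R}\theta_x,\qquad \kappa=\min_{x\notin R}\theta_x .$$
*There are constants $c,C>0$ such that w.h.p. $G$ is strongly connected and the following hold.*

1. *Every vertex satisfies $cL^{1-\gamma}\le n\pi(y)\le CL^{1-\kappa}$. Also $T_{\rm cov}\le CnL^\gamma$.*
2. *For each linear type $(k,\ell)$, with $\theta=\theta(k,\ell)$, at least $\sqrt n$ vertices satisfy $cL^{1-\theta}\le n\pi(y)\le CL^{1-\theta}$. Also $T_{\rm cov}\ge cnL^\theta$.*
3. *Suppose $d_x^-=d_x^+=d_x$ for all $x$, and each degree $d$ that occurs does so $n^{\alpha_d+o(1)}$ times, with $\alpha_d$ constant. Then $T_{\rm cov}=(b+o(1))\,mL$, where $b=\max_d\alpha_d/d$.*

Taking $R=\emptyset$ gives Theorem A, because $\gamma\le\gamma_0$ and $\kappa\ge\kappa_0$. Taking $R$ to be the vertices of polynomially rare types gives the refinements in the remarks of [CQ]. Part 3 is their Eulerian theorem. Their separate result on the diameter is neither used nor reproved here.

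If every type that occurs is linear, the bounds in Theorem 1 match. For example, take the types $(2,2),(3,4),(4,3)$ in equal proportions. Theorem A places the cover time exponent between $\log 4/\log 3$ and $2$. Theorem 1 shows that it is $\log4/\log3$.

The proof also gives asymptotic formulas for *every* stationary value and every mean hitting time. Set
$$\mu(x)=\frac{d_x^-}{m},\qquad h=\lceil\sqrt L\,\rceil,\qquad \nu=\mu P^h,\qquad g=\sum_{j=0}^{h-1}P^j .$$
All we need from $h$ is that $\Delta^h=n^{o(1)}$ and that $2^h$ exceeds every fixed power of $L$.

**Theorem 2.** *W.h.p., uniformly in $x$ and $y$,*
$$\pi(y)=(1+o(1))\,\nu(y),\qquad \pi(y)\,\mathbf E_x\tau_y=g(y,y)-g(x,y)+o(1).$$

The approximation of $\pi$ by $\nu$ was known in total variation [BCS], which does not control the extreme values.

### The idea

The number $\nu(y)$ depends only on a small neighbourhood of $y$. A single concentration estimate on a tree bounds it, and also shows that $\nu P/\nu$ is extremely close to $1$ at every vertex.

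This almost stationarity is then used twice. First, it lets us run the usual proof that expanders mix rapidly with $\nu$ in place of the unknown $\pi$. Second, since $P$ preserves entrywise inequalities, no entry of $\nu$ changes appreciably within the mixing time. Hence $\nu$ approximates $\pi$ at every vertex.

The tree martingale behind $\nu$ comes from [BCS]. That extreme values arise from in-trees of a single type is an insight of [CQ], whose Lemma 3.3 is also related to our increment bound in (6). Matthews' upper bound was applied to this model in [CP]. Section 2 consists of standard arguments, and the variance computation in Section 4 adapts that of Mihail [Mi] and Fill [F].

### Tools and conventions

Besides basic facts about finite Markov chains, we use two textbook results.

**Hoeffding's inequality** [H]. If the $\xi_i$ are independent and centred, and each lies in an interval of length $\Delta$, then
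$$\mathbb P\Big(\Big|\sum_i w_i\xi_i\Big|>t\Big)\le2\exp\Big(-\frac{2t^2}{\Delta^2\sum_i w_i^2}\Big).$$

**Matthews' bounds** [Ma; LP, Chapter 11]. For any irreducible chain on $n$ states and any set $S$ of at least two states,
$$\log|S|\cdot\min_{x\ne y\in S}\mathbf E_x\tau_y\ \le\ T_{\rm cov}\ \le\ (1+\log n)\max_{x,y}\mathbf E_x\tau_y .$$

We take $n$ large. Constants $c,C$ may change from line to line, $\asymp$ means equality up to constant factors, and all error terms are uniform over vertices. Note that
$$1/\log_2\Delta\le\kappa\le1\le\gamma\le\log_2\Delta .$$
The middle inequalities hold because $\sum_x(d_x^+-d_x^-)=0$ and $|R|=o(n)$.

## 2. Two properties of the graph

For $F:[n]\to\mathbb R$, let $\mathcal E(F)=\sum(F(x)-F(y))^2$, where the sum runs over the edges $x\to y$ of $G$, with multiplicity.

**Lemma 3 (expansion).** *W.h.p. every $F$ satisfies $\mathcal E(F)\ge c\min_t\sum_x(F(x)-t)^2$.*

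*Proof.* Fix a set $S$ of $s\le n/2$ vertices, carrying $k$ heads. The tails matched to these heads form a uniformly random $k$-subset $U$ of the $m$ tails. The number of edges between $S$ and its complement, in either direction, is the size of the symmetric difference between $U$ and the set of tails at $S$.

For a small enough constant $\eta>0$, the number of sets $U$ for which this size is at most $\eta s$ is bounded by
$$\sum_{i\le\eta s}\binom mi\le\Big(\frac{e\Delta n}{\eta s}\Big)^{\eta s}\le\Big(\frac ns\Big)^{s/2}.$$
Since $k\ge2s$ and $m-k\ge2(n-s)$, the total number of sets $U$ is
$$\binom mk\ge\binom{2n}{2s}\ge\binom ns^2\ge\binom ns\Big(\frac ns\Big)^s .$$
So, outside an event of probability at most $\sum_{1\le s\le n/2}(s/n)^{s/2}=o(1)$, every such $S$ has at least $\eta|S|$ boundary edges.

The rest is the usual proof of Cheeger's inequality. Suppose $F\ge0$ is supported on at most $n/2$ vertices. Integrating over the level sets of $F^2$ and applying Cauchy–Schwarz gives
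$$\eta\sum_xF(x)^2\le\sum_{x\to y}|F(x)^2-F(y)^2|\le\Big(\mathcal E(F)\cdot4\Delta\sum_xF(x)^2\Big)^{1/2}.$$
For general $F$, apply this to the positive and negative parts of $F-t$, where $t$ is a median of $F$. Their energies sum to at most $\mathcal E(F)$, so the lemma holds with $c=\eta^2/(4\Delta)$. ∎

From now on we identify each edge with its head. The *backward tree* $\mathcal T(e)$ of an edge $e$ has depth $h$ and is defined as follows.

- The root has label $e$ and weight $1$.
- Suppose a node of depth less than $h$ has weight $w$, and its label is an edge starting at $x$. Then it has $d_x^-$ children, labelled by the edges entering $x$, each of weight $w/d_x^+$. The node is *exceptional* if $x\in R$.

Nodes of depth $j$ correspond to directed walks of $j+1$ edges that end with $e$. The label of a node is the first edge of its walk. Call $e$ *good* if all labels in $\mathcal T(e)$ are distinct, and *bad* otherwise.

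Let $H_y$ be the union of all directed walks of length at most $h+1$ ending at $y$. Put $K=\lceil2/a\rceil$.

**Lemma 4 (local structure).** *W.h.p. the following hold.*

- (a) *At most one bad edge enters each vertex.*
- (b) *$P^j(x,y)\le(j+1)2^{-j}$ for all $x,y$ and all $j\le h$.*
- (c) *If $e$ is good, then $\mathcal T(e)$ has at most $K$ exceptional nodes.*
- (d) *$H_y$ is a tree for all but $n^{o(1)}$ vertices $y$. When $H_y$ is a tree, all edges entering $y$ are good and $g(y,y)=1$.*

*Proof.* Reveal $H_y$ breadth first, matching one head at a time to a uniformly random unused tail. This takes $n^{o(1)}$ steps. Given the past, a step hits an already discovered vertex (a *collision*) with probability at most $n^{-1+o(1)}$. It hits $R$ with probability at most $n^{-a+o(1)}$.

Thus $H_y$ fails to be a tree with probability at most $n^{-1+o(1)}$, and Markov's inequality gives (d). The probability of at least two collisions, or of at least $K$ hits on $R$, is at most $n^{-2+o(1)}$. A union bound gives (c). It also shows that w.h.p. every $H_y$ is a tree directed towards $y$ together with at most one extra edge $e^*$.

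Paths in a tree are unique, so a walk from $x$ to $y$ in $H_y$ is determined by how many times it uses $e^*$. There are therefore at most $j+1$ such walks of length $j$. Each has probability at most $2^{-j}$, which proves (b).

If a bad edge $e$ enters $y$, then two distinct walks in $H_y$ have the same first edge and both end with $e$. One of them must use $e^*$, and after its last use of $e^*$ it follows the tree. So $e$ is the last edge of one specific walk, namely $e^*$ followed by the tree path to $y$. This proves (a). ∎

## 3. The distribution after $h$ steps

For $0\le j\le h$, let $Z_j(e)$ be the total weight at depth $j$ in $\mathcal T(e)$, and put $u_j=m\,\mu P^j$. Since $Z_0=1$ and $u_0(y)=d_y^-$, induction on $j$ gives
$$u_j(y)=\sum_{e\text{ entering }y}Z_j(e),\qquad Z_{j}(e)=\frac{u_{j-1}(x)}{d_x^+}\quad\text{if } j\ge1 \text{ and $e$ starts at }x. \tag{1}$$

We compare $Z_j$ with the weight of a pruned tree. For an integer $r\ge1$, the *$(j,r)$-subtree* of $\mathcal T(e)$ is grown from the root by expanding exactly those nodes that have depth less than $j$ and weight greater than $1/r$. Let $W_{j,r}(e)$ be the total weight of its leaves. Note that $W_{j,r}=Z_j$ when $r\ge\Delta^h$.

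The pruned weight obeys a deterministic bound.

**Lemma 5.** *If $\mathcal T(e)$ has at most $K$ exceptional nodes of depth less than $j$, then*
$$c\,r^{1/\gamma}\le r\,W_{j,r}(e)\le C\,r^{1/\kappa}.$$

*Proof.* For a leaf $p$ of the subtree, let $D^\pm(p)$ be the product of $d_x^\pm$ over the starting vertices $x$ of the labels of its proper ancestors. The weight of $p$ is $1/D^+(p)$, and the pruning rule gives $D^+(p)\le\Delta r$.

A descent from the root through uniformly chosen children ends at $p$ with probability $1/D^-(p)$. Hence $\sum_p1/D^-(p)=1$, and $W_{j,r}$ is a weighted average of the ratios $D^-(p)/D^+(p)$.

Now $d_x^-/d_x^+=(d_x^+)^{1/\theta_x-1}$, and $\kappa\le\theta_x\le\gamma$ for $x\notin R$. Since $\kappa\le1\le\gamma$, each ratio satisfies
$$\Delta^{-K}(\Delta r)^{1/\gamma-1}\le \frac{D^-(p)}{D^+(p)}\le\Delta^{K}(\Delta r)^{1/\kappa-1}.\qquad ∎$$

The next lemma is the main probabilistic estimate.

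**Lemma 6.** *W.h.p., for all good edges $e$, all $j\le h$ and all integers $r\ge1$,*
$$\Big|\sqrt{Z_j(e)}-\sqrt{W_{j,r}(e)}\Big|\le4\Delta\sqrt{L/r}. \tag{2}$$

*Proof.* Fix a head $e$ and integers $j,r$. First consider the *ideal tree*. It is built like $\mathcal T(e)$, except that each node of depth less than $h$ draws an independent uniform tail, instead of using the tail matched to its label. If the tail drawn at $p$ belongs to $x$, put $\xi_p=d_x^-/d_x^+-1$. Then $\xi_p\in[-1,\Delta-1]$ and
$$\mathbb E\,\xi_p=\sum_x\frac{d_x^+}m\cdot\frac{d_x^-}{d_x^+}-1=0 .$$

To pass from the $(j,r)$-subtree to the $(j,2r)$-subtree, we expand the leaves $p$ that have depth less than $j$ and weight $w_p\in(\frac1{2r},\frac1r]$. Their children have weight at most $\frac1{2r}$ and are not expanded. Summing over these leaves,
$$W_{j,2r}-W_{j,r}=\sum_pw_p\xi_p,\qquad \sum_pw_p^2\le W_{j,r}/r .$$
Given the $(j,r)$-subtree, these $\xi_p$ are independent and centred. By Hoeffding's inequality, the bound
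$$|W_{j,2r}-W_{j,r}|\le\Delta\sqrt{W_{j,r}\,L/r} \tag{3}$$
fails with probability at most $2n^{-2}$.

Now consider an outcome of the ideal tree in which all labels are distinct. It prescribes the tails of $q\le\Delta^h=n^{o(1)}$ distinct heads, and its ideal probability is $m^{-q}$. Its probability in $G$ is at most
$$\frac1{m(m-1)\cdots(m-q+1)}\le2m^{-q}.$$
So in $G$, the probability that $e$ is good and (3) fails is at most $4n^{-2}$.

There are $n^{1+o(1)}$ triples $(e,j,r)$ with $r<\Delta^h$, and (3) is trivial for larger $r$. Hence w.h.p. (3) holds for all good $e$ and all $j,r$. It implies
$$\big|\sqrt{W_{j,2r}}-\sqrt{W_{j,r}}\big|\le\Delta\sqrt{L/r}.$$
Summing along $r,2r,4r,\dots$ gives (2). ∎

In particular, for a good edge,
$$rW_{j,r}\ge64\Delta^2L\quad\Longrightarrow\quad \tfrac14W_{j,r}\le Z_j\le\tfrac94W_{j,r}. \tag{4}$$

Everything we need about $\nu$ follows from four choices of $r$.

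**Proposition 7.** *Let $\varepsilon=2^{-h/3}$. W.h.p. the following hold.*

- (a) *$cL^{1-\gamma}\le n\nu(y)\le CL^{1-\kappa}$ for every $y$.*
- (b) *$(1-\varepsilon)\nu\le\nu P\le(1+\varepsilon)\nu$ entrywise.*
- (c) *For each linear type $(k,\ell)$, at least $\sqrt n$ vertices satisfy $n\nu(y)\asymp L^{1-\theta(k,\ell)}$.*

*Proof of (a) and (b).* Assume the conclusions of Lemmas 4 and 6. Let $e$ be good, so that Lemma 5 applies to it.

First take $r=\lceil(AL)^\gamma\rceil$. If the constant $A$ is large, Lemma 5 gives $rW_{h,r}\ge64\Delta^2L$. By (4),
$$Z_h(e)\ge L/r\ge cL^{1-\gamma}. \tag{5}$$

Next take $r=\lceil L^\kappa\rceil$. By (2) and Lemma 5, for all $j\le h$,
$$Z_j(e)\le2W_{j,r}(e)+32\Delta^2L/r\le CL^{1-\kappa}.$$

Finally take $r=2^j$, with $j<h$. Nodes of depth $j$ have weight at most $1/r$, so $W_{j+1,r}=W_{j,r}$. Applying (2) twice,
$$|Z_{j+1}(e)-Z_j(e)|\le8\Delta\sqrt{L2^{-j}}\,\Big(\sqrt{Z_{j+1}(e)}+\sqrt{Z_j(e)}\Big)\le CL\,2^{-j/2}. \tag{6}$$

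Each vertex has at least two entering edges, of which at most one is bad. So (1) and (5) give $u_h(y)\ge cL^{1-\gamma}$ for every $y$.

For the upper bounds, use the estimates above for the good edges and the second identity in (1) for the bad edge. This gives
$$\|u_j\|_\infty\le CL^{1-\kappa}+\tfrac12\|u_{j-1}\|_\infty\qquad(1\le j\le h),$$
$$\|u_{j+1}-u_j\|_\infty\le CL\,2^{-j/2}+\tfrac12\|u_j-u_{j-1}\|_\infty\qquad(1\le j<h).$$
Since $u_0,u_1\le\Delta^2$, iteration yields
$$\|u_h\|_\infty\le CL^{1-\kappa},\qquad\|u_h-u_{h-1}\|_\infty\le CL\,2^{-h/2}.$$

As $\nu=u_h/m$, this proves (a). It also gives $|u_{h-1}/u_h-1|\le CL^\gamma2^{-h/2}=o(\varepsilon)$, so
$$(1-\varepsilon)u_{h-1}\le u_h\le(1+\varepsilon)u_{h-1}.$$
Multiplying on the right by the nonnegative matrix $P/m$ proves (b).

*Proof of (c).* Write $\theta=\theta(k,\ell)$. Choose a constant $\sigma>0$ such that at least $2\sigma m$ tails belong to vertices of type $(k,\ell)$. Let $i$ be the largest integer with $\sigma^{k^{i+1}}\ge n^{-1/4}$. Then $k^i\asymp L$, $\ell^i\asymp L^\theta$ and $i<h$. Call $y$ *pure* if every vertex that can reach $y$ in at most $i$ steps has type $(k,\ell)$.

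To find pure vertices, start with the whole matching unrevealed and run $\lfloor n^{0.9}\rfloor$ successive trials. Each trial picks an undiscovered vertex of type $(k,\ell)$ and explores backwards from it to distance $i$. It is abandoned as soon as a revealed tail does not belong to an undiscovered vertex of that type.

A trial has at most $k+\dots+k^i\le k^{i+1}$ steps, so only $o(n)$ vertices are ever discovered. Given the past, each step therefore succeeds with probability at least $\sigma$, and each trial with probability at least $n^{-1/4}$. By comparison with a binomial variable, w.h.p. there are at least $n^{0.6}$ pure vertices. By Lemma 4(d), at least $\sqrt n$ of them have only good entering edges.

Let $e$ enter such a vertex $y$. The tree $\mathcal T(e)$ has $k^i$ nodes at depth $i$, each of weight $\ell^{-i}$. Take $r=A\ell^i$, with $A$ a positive integer. Summing over the labels $e'$ of these nodes and applying Lemma 5 to each,
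$$rW_{h,r}(e)=\sum_{e'}A\,W_{h-i,A}(e')\in\big[\,cA^{1/\gamma}k^i,\ CA^{1/\kappa}k^i\,\big].$$
For a large constant $A$, this is at least $64\Delta^2L$ and is $O(L)$. By (4), $Z_h(e)\asymp L/r\asymp L^{1-\theta}$. Summing over the edges entering $y$ gives $n\nu(y)\asymp L^{1-\theta}$. ∎

## 4. Proof of Theorem 2

The rest of the argument is deterministic. Fix a graph satisfying Lemma 3, Lemma 4 and Proposition 7, and let $Q=(I+P)/2$.

**The stationary distribution.** By Lemma 3 and Proposition 7(a), every $F$ satisfies
$$\mathcal D(F):=\sum_{x,y}\nu(x)P(x,y)(F(x)-F(y))^2\ \ge\ \frac{\nu_{\min}}\Delta\,\mathcal E(F)\ \ge\ c\,\frac{\nu_{\min}}{\nu_{\max}}\operatorname{Var}_\nu F\ \ge\ 8\rho\operatorname{Var}_\nu F,$$
where $\rho$ is a small constant times $L^{\kappa-\gamma}$. Note that $\varepsilon=o(\rho)$.

Suppose $F$ has $\nu$-mean zero. Jensen's inequality and Proposition 7(b) give
$$\begin{aligned}
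\operatorname{Var}_\nu(QF)&\le\sum_{x,y}\nu(x)P(x,y)\Big(\frac{F(x)+F(y)}2\Big)^2\\
&=\frac{\nu(F^2)+(\nu P)(F^2)}2-\frac{\mathcal D(F)}4\\
&\le(1+\varepsilon/2-2\rho)\operatorname{Var}_\nu F\ \le\ (1-\rho)\operatorname{Var}_\nu F .
\end{aligned}$$
Since $Q$ preserves constants, the resulting inequality holds for every $F$.

Put $M=\lceil6L/\rho\rceil=L^{O(1)}$. Iterating $M$ times from $F=\mathbf 1_y$ gives
$$\nu(x)\big(Q^M(x,y)-\nu Q^M(y)\big)^2\le\operatorname{Var}_\nu(Q^M\mathbf 1_y)\le n^{-6}.$$
Since $\nu_{\min}=n^{-1+o(1)}$, it follows that $|Q^M(x,y)-\nu Q^M(y)|\le n^{-2}=o(\nu_{\min})$.

On the other hand, $Q$ is nonnegative, so iterating Proposition 7(b) gives
$$(1-\varepsilon)^M\nu\le\nu Q^M\le(1+\varepsilon)^M\nu .$$
As $\varepsilon M\to0$, we conclude that
$$Q^M(x,y)=(1+o(1))\,\nu(y)\qquad\text{for all }x,y. \tag{7}$$
In particular $G$ is strongly connected. Averaging (7) over $x$ with weights $\pi(x)$ gives $\pi(y)=(1+o(1))\nu(y)$.

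**Hitting times.** Fix $y$ and put $f(x)=\mathbf E_x\tau_y$. The mean return time to $y$ is $1/\pi(y)$, so conditioning on the first step gives $(I-P)f=1-\mathbf 1_y/\pi(y)$. Also $(I-P)g=I-P^h$. Hence the function $F=\pi(y)f+g(\cdot,y)$ satisfies
$$(I-P)F=\pi(y)-P^h(\cdot,y).$$
By Lemma 4(b), the right side has absolute value at most $\pi(y)+(h+1)2^{-h}=o(1/M)$. Therefore
$$\|F-Q^MF\|_\infty\le M\,\|(I-Q)F\|_\infty=o(1).$$

Write $\operatorname{osc}F=\max F-\min F$. By (7), every row of $Q^M$ dominates $\nu/2$, so $\operatorname{osc}(Q^MF)\le\frac12\operatorname{osc}F$. Thus $\operatorname{osc}F\le\frac12\operatorname{osc}F+o(1)$, and so $\operatorname{osc}F=o(1)$. This gives
$$\pi(y)\,\mathbf E_x\tau_y+g(x,y)=F(x)=F(y)+o(1)=g(y,y)+o(1).\qquad ∎$$

## 5. Proof of Theorem 1

The statements about $\pi$ follow from Theorem 2 and Proposition 7. It remains to bound the cover time.

**Upper bound.** By Lemma 4(b), $1\le g(y,y)\le\sum_{j\ge0}(j+1)2^{-j}=4$. Theorem 2 then gives
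$$t_y:=\max_x\mathbf E_x\tau_y\le\frac{g(y,y)+o(1)}{\pi(y)}\le\frac5{\pi(y)}. \tag{8}$$
By Matthews' upper bound, $T_{\rm cov}\le5(1+L)/\pi_{\min}\le CnL^\gamma$. This completes part 1.

**Lower bound.** Let $S$ be a set of at least $n^{\alpha+o(1)}$ vertices, where $\alpha>0$ is constant. Each vertex can reach, or be reached from, at most $2\Delta^h=n^{o(1)}$ vertices in fewer than $h$ steps. So we can greedily choose $S'\subset S$ with $|S'|\ge n^{\alpha+o(1)}$ and $g(x,y)=0$ for all distinct $x,y\in S'$.

For these pairs, Theorem 2 gives $\mathbf E_x\tau_y\ge(1-o(1))/\pi(y)$. By Matthews' lower bound,
$$T_{\rm cov}\ge\frac{(\alpha-o(1))\,L}{\max_{y\in S}\pi(y)}. \tag{9}$$
Taking $S$ to be the set of at least $\sqrt n$ vertices in part 2 gives $T_{\rm cov}\ge cnL^\theta$. This completes part 2, and with it the proof of Theorem A.

**The Eulerian case.** Here $\pi(y)=d_y/m$. Some $\alpha_d$ equals $1$, so $b>0$. Apply (9) to the vertices of a degree $d$ maximising $\alpha_d/d$. This gives $T_{\rm cov}\ge(b-o(1))mL$.

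For the upper bound we use Kac's moment inequality $\mathbf E_x\tau_y^k\le k!\,t_y^k$. It follows by induction from the Markov property and the bound $\tau^k\le k\sum_{0\le s<\tau}(\tau-s)^{k-1}$.

Fix $\delta\in(0,1)$ and put $\lambda_y=(1-\delta)/t_y$. Summing the exponential series gives $\mathbf E_xe^{\lambda_y\tau_y}\le1/\delta$. Let $s=\frac{1+\delta}{1-\delta}\,bmL$. Using $z_+\le e^{\lambda z}/\lambda$ and then (8),
$$\begin{aligned}
\mathbf E_x\max_y\tau_y&\le s+\sum_y\mathbf E_x(\tau_y-s)_+\le s+\sum_y\frac{e^{-\lambda_ys}}{\delta\lambda_y}\\
&\le s+O(n)\sum_yn^{-(1+\delta)\,b\,d_y/g(y,y)+o(1)}.
\end{aligned}$$

In the last sum, the vertices of degree $d$ with $g(y,y)=1$ contribute at most $n^{\alpha_d-(1+\delta)bd+o(1)}$. This is $o(1)$, because $\alpha_d\le bd$. By Lemma 4(d), only $n^{o(1)}$ vertices remain. They have $d_y/g(y,y)\ge1/2$, so they contribute at most $n^{-b/2+o(1)}=o(1)$.

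Hence $T_{\rm cov}\le s+o(n)$. Since $\delta$ is arbitrary, part 3 follows. ∎
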